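# A short proof of split injectivity of the assembly map for groups of finite decomposition complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprowski proved that the K-theoretic assembly map for the family of finite subgroups is split injective for groups with finite quotient finite decomposition complexity, a bound on the orders of finite subgroups, and a finite-dimensional classifying space for proper actions. We give a short proof, including the vanishing theorem on which the result rests. It uses no Rips complexes and no continuous control, and it does not use that K-theory commutes with infinite products. The method also shows that ordinary finite decomposition complexity suffices.

## 1. Introduction

Let $\Gamma$ be a countable group with a proper left-invariant metric, and let $|g|$ be the distance from $g$ to $e$. Let $E$ be a $\Gamma$-CW-model for $\underline E\Gamma$. A *$\Gamma$-category* is a small additive category with a strict $\Gamma$-action. Each $\Gamma$-category $\mathcal A$ has an assembly map of spectra [DL, BRe]
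$$\alpha_{\mathcal A}\colon H^\Gamma(E;K_{\mathcal A})\longrightarrow K(\mathcal A[\Gamma]),$$
where $K$ is non-connective K-theory. Put
$$S=\coprod_{F\le\Gamma\text{ finite}}\Gamma/F,\qquad d(s,s')=\min\{|g| : gs=s'\}\in[0,\infty].$$
The map $gF\mapsto Fg^{-1}$ is an isometry from $S$ onto the disjoint union of the metric quotients $F\backslash\Gamma$.

**Theorem 1.** *Suppose that $S$ has finite decomposition complexity (FDC) and that $E$ is finite-dimensional. Then $\alpha_{\mathcal A}$ has a left homotopy inverse for every $\Gamma$-category $\mathcal A$. In particular, it is split injective on homotopy groups.*

By definition, $\Gamma$ has *finite quotient FDC* if $\coprod_{|F|\le N}F\backslash\Gamma$ has FDC for every $N$. If $N$ bounds the orders of the finite subgroups, this space is $S$. So Theorem 1 contains Kasprowski's main theorem [Kas1, Theorems A and 8.1]. For a ring $R$, take $\mathcal A$ to be the finitely generated free $R$-modules.

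### Previous proofs

Guentner, Tessera and Yu introduced FDC [GTY]. Ramras, Tessera and Yu [RTY] proved a vanishing theorem for the continuously controlled K-theory of Rips complexes of FDC spaces. They deduced split injectivity when $B\Gamma$ is finite.

Kasprowski, following Bartels and Rosenthal [BRo], imports that vanishing theorem. He also imports Rosenthal's descent theorem [Ros], which rests on Carlsson's theorem that K-theory commutes with infinite products [Car]. To these he adds a metric model for $E$, a comparison with Rips complexes, bounded mapping spectra, and an induction over orbit types.

The statement of Theorem 1, with no bound on the orders, is also known; see [Kas2] and [BEKW2, Corollary 1.14]. The most streamlined proof I know is the axiomatic one of Bunke, Engel, Kasprowski and Winges [BEKW1, BEKW2]. It uses equivariant coarse homology theories with transfers, cones over Rips complexes, and again the product theorem.

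### What is new

The main contribution is the proof. For a $\Gamma$-category $\mathcal B$, let $\mathcal B^S=\prod_S\mathcal B$, with the action $(gB)_s=g(B_{g^{-1}s})$. Theorem 1 follows at once from two statements about the ordinary assembly map.

**Proposition A (descent).** *If $E$ is finite-dimensional and $\alpha_{\mathcal B^S}$ is an equivalence for every $\mathcal B$, then every $\alpha_{\mathcal A}$ has a left homotopy inverse.*

**Proposition B (vanishing).** *If $S$ has FDC, then $\alpha_{\mathcal B^S}$ is an equivalence for every $\mathcal B$.*

Descent becomes formal once the coefficient category is treated as a variable (§3). This removes homotopy fixed points and the product theorem. Vanishing is proved inside the crossed product $\mathcal B^S[\Gamma]$, and its inductive step is a single map of squares (§4). No result of [Kas1], [RTY] or [BEKW1, BEKW2] is used, nor any permanence property of FDC.

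Section 5, which is not needed for Theorem 1, removes "finite quotient" from Kasprowski's hypothesis. I have not found this statement in the literature; compare the discussion in [KNR, §1].

**Theorem 2.** *Suppose that $\Gamma$ has FDC, or only weak FDC, that its finite subgroups have bounded order, and that $E$ is finite-dimensional. Then every $\alpha_{\mathcal A}$ has a left homotopy inverse.*

Several ideas are borrowed. Proving injectivity by descent goes back to Carlsson and Pedersen [CP]. Product coefficients are the algebraic analogue of the $\ell^\infty$-coefficients of Yu [Yu] and Higson [Hig]. Guentner, Willett and Yu [GWY] decompose crossed products in operator K-theory. Treating a whole sequence of decompositions at once, modulo finitely many terms, comes from [RTY]; see also [BEKW1]. The argument in §3 is in the spirit of the nilpotence arguments of [MNN].

## 2. Preliminaries

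### K-theory

We use two standard facts about the K-theory of additive categories.

**(K1)** $K$ preserves equivalences, finite products and filtered colimits (see [LS]).

**(K2)** (Karoubi filtrations [CP, Theorem 1.28].) Let $\mathbf U$ be a full additive subcategory of $\mathbf X$. Suppose each object has nested decompositions $X=X_{\le r}\oplus X_{>r}$, for $r\in\mathbb N$, compatible with direct sums and with $X_{\le r}\in\mathbf U$. Suppose that every morphism between $X$ and an object of $\mathbf U$, in either direction, factors through the summand $X_{\le r}$ for some $r$. Then
$$K(\mathbf U)\to K(\mathbf X)\to K(\mathbf X/\mathbf U)$$
is a fibre sequence, natural in the pair. Here $\mathbf X/\mathbf U$ is $\mathbf X$ modulo the morphisms that factor through $\mathbf U$.

### Equivariant homology

A functor $M$ from the orbit category to spectra defines spectra $H^\Gamma(X;M)$ for $\Gamma$-CW-complexes $X$. This construction preserves homotopy colimits in $X$ and in $M$. A homotopy invariant functor of $X$ that preserves homotopy colimits is determined, up to natural equivalence, by its restriction to the orbit category [DL, Theorem 6.3].

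### Graded categories

A *graded category* is a small preadditive category $\mathbf C$ with decompositions $\operatorname{Hom}=\bigoplus_{g\in\Gamma}\operatorname{Hom}_g$, such that composition multiplies degrees and identities have degree $e$. Functors between graded categories are additive and preserve degrees.

For a $\Gamma$-set $T$, let $\mathbf C\langle T\rangle$ be the additive category of finite formal sums of pairs $(C,t)$, with $C\in\mathbf C$ and $t\in T$, where
$$\operatorname{Hom}\big((C,t),(C',t')\big)=\bigoplus_{g:\ gt=t'}\operatorname{Hom}_g(C,C').$$
Set $K_{\mathbf C}(T)=K(\mathbf C\langle T\rangle)$ and
$$\Psi(\mathbf C)=\operatorname{hofib}\big(H^\Gamma(E;K_{\mathbf C})\to H^\Gamma(\mathrm{pt};K_{\mathbf C})\big).$$
Equivalences, wedge decompositions and homotopy pushouts of the functors $K_{\mathbf C}$ pass to $\Psi$. By (K1), $\Psi$ preserves filtered colimits of graded categories.

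The crossed product $\mathcal A[\Gamma]$ is the graded category with the objects of $\mathcal A$ and $\operatorname{Hom}_g(A,A')=\operatorname{Hom}_{\mathcal A}(gA,A')$. The composite of $\varphi$ in degree $g$ followed by $\psi$ in degree $h$ is $\psi\circ h(\varphi)$. The category $\mathcal A[\Gamma]\langle T\rangle$ is, up to equivalence, the category $\mathcal A*_\Gamma T$ that defines $K_{\mathcal A}$ in [BRe]. So $\Psi(\mathcal A[\Gamma])$ is the fibre of $\alpha_{\mathcal A}$.

**Lemma 3.** *If $\operatorname{Hom}_g=0$ in $\mathbf C$ for all $g$ outside a finite subgroup $F$, then $\Psi(\mathbf C)\simeq0$.*

*Proof.* The definition of $\mathbf C\langle T\rangle$ now makes sense for every $F$-set $T$. By (K1), the resulting functor $K'$ on $F$-sets takes disjoint unions to wedges, so $H^F(T;K')\simeq K'(T)$ naturally in $T$. The functors $H^\Gamma(-;K_{\mathbf C})$ and $H^F(\operatorname{res}(-);K')$ therefore agree on $\Gamma$-orbits. Both preserve homotopy colimits, so they are naturally equivalent. Finally, $E\to\mathrm{pt}$ is an $F$-homotopy equivalence. ∎

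### Decomposition complexity

We only need families $\mathcal Y$ of subsets of $S$. Such a family is *bounded* if the finite distances within its members have a common upper bound.

It *$r$-decomposes* over families $\mathcal Y^1,\mathcal Y^2$ if each $Y\in\mathcal Y$ is a union $U^1\cup U^2$, where $U^j$ is a union of members of $\mathcal Y^j$ at pairwise distance $>r$. We call these members the *pieces of colour $j$*.

The families with FDC form the smallest class that contains the bounded families, and that contains $\mathcal Y$ whenever, for every $r$, $\mathcal Y$ $r$-decomposes over two families in the class. This is the definition in [Kas1, §2], read for the space $\coprod_{Y\in\mathcal Y}Y$. The space $S$ has FDC if the family $\{S\}$ does.

## 3. Descent

*Proof of Proposition A.* Let $I$ be the small category whose objects are $\mathcal A,\ \mathcal A^S,\ (\mathcal A^S)^S,\dots$ and whose morphisms are the equivariant additive functors. We work in the homotopy category of functors from $I$ to spectra, with the objectwise equivalences inverted. It is triangulated, and we write $[-,-]$ for its morphism groups. Assembly gives a fibre sequence of such functors,
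$$\Phi\longrightarrow H\xrightarrow{\ \alpha\ }K(-[\Gamma]),\qquad H(\mathcal B)=H^\Gamma(E;K_{\mathcal B}).$$

For a functor $M$, put $M^S(\mathcal B)=M(\mathcal B^S)$. The diagonal $\mathcal B\to\mathcal B^S$ induces $\delta_M\colon M\to M^S$, naturally in $M$. By hypothesis $\Phi^S\simeq0$. So every $t\colon\Phi\to M$ satisfies $\delta_M\circ t=t^S\circ\delta_\Phi=0$. Hence
$$[\Phi,M]=0\quad\text{whenever }\delta_M\text{ has a left inverse.}\tag{1}$$

The skeleta of $E$ give a finite filtration of $H$, with subquotients
$$M_n(\mathcal B)=\bigvee_c\Sigma^nK_{\mathcal B}(\Gamma/F_c)\simeq\bigvee_c\Sigma^nK(\mathcal B[F_c]).$$
Here $c$ runs over the equivariant $n$-cells $\Gamma/F_c\times D^n$. The equivalence is induced by $B\mapsto(B,eF_c)$ and is natural in $\mathcal B$.

The group $F_c$ is finite and fixes the point $eF_c\in S$. Evaluation at that point is an $F_c$-equivariant functor $\mathcal B^S\to\mathcal B$. It is natural in $\mathcal B$ and left inverse to the diagonal. Using it on the summand indexed by $c$, for each $c$, gives a left inverse of $\delta_{M_n}$.

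By (1), $[\Phi,M_n]=0$ for all $n$. As the filtration is finite, $[\Phi,H]=0$. The exact sequence
$$[K(-[\Gamma]),H]\xrightarrow{\ \alpha^*\ }[H,H]\longrightarrow[\Phi,H]=0$$
shows that $\alpha$ has a left inverse. Evaluate it at $\mathcal A$. ∎

## 4. Vanishing

Fix $\mathcal B$. An object of $\mathcal B^S[\Gamma]$ is a family $B=(B_s)_{s\in S}$, with support $\{s:B_s\not\cong0\}$. A morphism $B\to B'$ of degree $g$ is a family of maps $\varphi_s\colon gB_s\to B'_{gs}$. For $Z\subseteq S$ there is a splitting $B=B|_Z\oplus B|_{S\setminus Z}$ by morphisms of degree $e$.

A *packing* $\mathcal P$ is a family of pairwise disjoint subsets of $S$. It defines a graded subcategory $\mathbf C(\mathcal P)\subseteq\mathcal B^S[\Gamma]$:

- the objects are those supported in $\bigcup\mathcal P$;
- the morphisms of degree $g$ are those with $\varphi_s=0$ unless $s$ and $gs$ lie in the same member of $\mathcal P$.

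Write $N_R(Y)=\{s:d(s,Y)\le R\}$. A family is *subordinate* to $\mathcal Y$ if there is one $R<\infty$ such that each of its members lies in $N_R(Y)$ for some $Y\in\mathcal Y$. Call $\mathcal Y$ *negligible* if $\Psi(\mathbf C(\mathcal P))\simeq0$ for every packing $\mathcal P$ subordinate to $\mathcal Y$.

Since $\mathbf C(\{S\})=\mathcal B^S[\Gamma]$, it suffices to show that families with FDC are negligible.

### Bounded families

**Lemma 4.** *Bounded families are negligible.*

*Proof.* Let $\mathcal P$ be a packing subordinate to a bounded family. Cutting its members along the orbits of $S$ and discarding empty sets does not change $\mathbf C(\mathcal P)$. So we may assume that the members are nonempty and have diameter at most some $D<\infty$.

Choose a point $y_P$ in each $P\in\mathcal P$, and let $Y$ be the set of these points. Let $\mathbf C'\subseteq\mathbf C(\mathcal P)$ be the full subcategory of objects supported in $Y$.

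Partition $\bigcup\mathcal P$ into finitely many sets $Z_g$, for $|g|\le D$, such that $gs=y_P$ for $s\in Z_g\cap P$. In $\mathbf C(\mathcal P)\langle T\rangle$, identity maps placed in degree $g$ give isomorphisms
$$(B,t)\cong\bigoplus_g(B|_{Z_g},t)\cong\bigoplus_g\big(g(B|_{Z_g}),gt\big).$$
The right side lies in $\mathbf C'\langle T\rangle$. So $\mathbf C'\langle T\rangle\to\mathbf C(\mathcal P)\langle T\rangle$ is an equivalence for every $T$, and $\Psi(\mathbf C')\simeq\Psi(\mathbf C(\mathcal P))$.

A morphism of degree $g$ in $\mathbf C'$ has $\varphi_y=0$ unless $g$ lies in the finite stabilizer $\Gamma_y$. Let $F_{y,r}$ be the subgroup generated by $\{g\in\Gamma_y:|g|\le r\}$. Let $\mathbf C'_r\subseteq\mathbf C'$ have all objects, and in degree $g$ those morphisms with $\varphi_y=0$ unless $g\in F_{y,r}$. Then $\mathbf C'$ is the increasing union of the $\mathbf C'_r$.

For fixed $r$, only finitely many groups $F_1,\dots,F_l$ occur as $F_{y,r}$, because the $r$-ball of $\Gamma$ is finite. Let $\mathbf C'_{r,i}\subseteq\mathbf C'_r$ be the full subcategory of objects supported in $\{y:F_{y,r}=F_i\}$. Every object is a sum of objects of these subcategories, and there are no nonzero morphisms between different ones. Hence $K_{\mathbf C'_r}\simeq\bigvee_iK_{\mathbf C'_{r,i}}$.

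The degrees occurring in $\mathbf C'_{r,i}$ lie in $F_i$, so Lemma 3 gives $\Psi(\mathbf C'_r)\simeq0$. Now take the colimit over $r$. ∎

### Germs of sequences

Let $\mathbf C_\bullet=(\mathbf C_n)_{n\ge1}$ be a sequence of graded categories. Put
$$\operatorname{Germ}(\mathbf C_\bullet)=\operatorname*{colim}_m\prod_{n\ge m}\mathbf C_n,\qquad \Psi_\infty(\mathbf C_\bullet)=\operatorname*{hocolim}_m\prod_{n\ge m}\Psi(\mathbf C_n).$$
The first product is taken degree by degree. Thus an object of $\operatorname{Germ}(\mathbf C_\bullet)$ is the germ at infinity of a sequence of objects, and a morphism of degree $g$ is the germ of a sequence of morphisms of degree $g$. In particular, *each morphism involves a finite set of degrees that does not depend on $n$*.

Since $\Psi$ preserves filtered colimits, the projections induce a map
$$c\colon\Psi(\operatorname{Germ}(\mathbf C_\bullet))\longrightarrow\Psi_\infty(\mathbf C_\bullet),$$
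natural in the sequence. It need not be an equivalence.

For a constant sequence $\mathbf C$, precompose $c$ with the map induced by the diagonal $\mathbf C\to\operatorname{Germ}(\mathbf C)$. On a homotopy group $\pi=\pi_k\Psi(\mathbf C)$ this gives the diagonal $\pi\to\prod_n\pi\big/\bigoplus_n\pi$, which is injective. Therefore
$$\text{if }c\text{ is null for the constant sequence }\mathbf C,\text{ then }\Psi(\mathbf C)\simeq0.\tag{2}$$

Now fix a packing $\mathcal P$ and let $\mathbf C=\mathbf C(\mathcal P)$. A *gauge* is a sequence $u$ of functions $u_n\colon\bigcup\mathcal P\to[0,\infty]$ such that
$$u_n(s')\le u_n(s)+d(s,s')$$
whenever $s,s'$ lie in the same member of $\mathcal P$. The maximum and the minimum of two gauges are gauges.

Let $\mathbf D(u)\subseteq\operatorname{Germ}(\mathbf C)$ be the full subcategory of those $(B_n)$ for which there is an $r<\infty$ such that, for all large $n$, $u_n\le r$ on the support of $B_n$.

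**Lemma 5.** *For gauges $u$ and $v$, the functor $\Psi$ takes the following square of inclusions to a homotopy pushout:*
$$\begin{array}{ccc}\mathbf D(\max(u,v))&\longrightarrow&\mathbf D(v)\\ \downarrow&&\downarrow\\ \mathbf D(u)&\longrightarrow&\mathbf D(\min(u,v)).\end{array}$$

*Proof.* Fix a $\Gamma$-set $T$ and apply $\langle T\rangle$. Call the resulting rows $\mathbf W\subseteq\mathbf V$ and $\mathbf U\subseteq\mathbf X$. It suffices to show that $K$ takes this square to a homotopy pushout.

Split each $X\in\mathbf X$ as $X_{\le r}\oplus X_{>r}$, by restricting the $n$-th term of each formal summand to $\{u_n\le r\}$ and to its complement. Then $X_{\le r}\in\mathbf U$, and $X_{\le r}\in\mathbf W$ if $X\in\mathbf V$.

The degrees of a given morphism have length at most some $\ell$. So for every $n$, it only connects points at which the values of $u_n$ differ by at most $\ell$. Hence a morphism between $X$ and an object of $\mathbf U$, in either direction, factors through $X_{\le r}$ for large $r$. Thus (K2) applies to both rows.

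It remains to see that $\mathbf V/\mathbf W\to\mathbf X/\mathbf U$ is an equivalence.

- It is full because $\mathbf V$ is full in $\mathbf X$.
- It is faithful because a morphism out of $X\in\mathbf V$ that factors through $\mathbf U$ factors through some $X_{\le r}\in\mathbf W$.
- It is essentially surjective. Given $X\in\mathbf X$, choose $r$ with $\min(u,v)\le r$ on its support. Then $X_{>r}\in\mathbf V$, and $X\cong X_{>r}$ in $\mathbf X/\mathbf U$. ∎

### The inductive step

**Lemma 6.** *Suppose that for every $r$ the family $\mathcal Y$ $r$-decomposes over two negligible families. Then $\mathcal Y$ is negligible.*

*Proof.* Let $\mathcal P$ be a packing subordinate to $\mathcal Y$, say $P\subseteq N_R(Y_P)$ with $Y_P\in\mathcal Y$. Put $\mathbf C=\mathbf C(\mathcal P)$. For each $n$, choose a $3n$-decomposition of $\mathcal Y$ over negligible families $\mathcal Y^1_n,\mathcal Y^2_n$, and write $Y_P=U^1_{P,n}\cup U^2_{P,n}$ accordingly. We compare two squares of subcategories of $\operatorname{Germ}(\mathbf C)$.

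For the first, define gauges by
$$u^j_n(s)=d(s,U^j_{P,n})\qquad(s\in P,\ j=1,2).$$
For $\emptyset\ne J\subseteq\{1,2\}$ put $\mathbf D^J=\mathbf D(\max_{j\in J}u^j)$. Since $\min(u^1,u^2)\le R$, we have $\mathbf D(\min(u^1,u^2))=\operatorname{Germ}(\mathbf C)$. Ordering the sets $J$ by reverse inclusion, Lemma 5 says that
$$\operatorname*{hocolim}_J\Psi(\mathbf D^J)\xrightarrow{\ \simeq\ }\Psi(\operatorname{Germ}(\mathbf C)).\tag{3}$$

For the second, let $\mathcal P^j_n$ consist of the sets $P\cap N_n(Z)$, where $P\in\mathcal P$ and $Z$ is a piece of $U^j_{P,n}$. Distinct such sets within one $P$ are at distance $>n$, so $\mathcal P^j_n$ is a packing. Let $\mathcal P^J_n$ be the packing of all intersections $\bigcap_{j\in J}Q_j$ with $Q_j\in\mathcal P^j_n$. Then
$$\mathbf C^J_n:=\mathbf C(\mathcal P^J_n)=\bigcap_{j\in J}\mathbf C(\mathcal P^j_n)\subseteq\mathbf C.$$
For each $n$ and $j\in J$, the packing $\mathcal P^J_n$ is subordinate to $\mathcal Y^j_n$. So $\Psi(\mathbf C^J_n)\simeq0$ for each $n$, and therefore $\Psi_\infty(\mathbf C^J_\bullet)\simeq0$.

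We claim that $\mathbf D^J\subseteq\operatorname{Germ}(\mathbf C^J_\bullet)$. Let $j\in J$. An object of $\mathbf D^J$ is supported in $\{u^j_n\le r\}$ for some $r$ and all large $n$, and this set lies in $\bigcup\mathcal P^j_n$ once $n\ge r$. A morphism of degree $g$ between two such objects only connects points $s,gs$ of the same $P$, and $d(s,gs)\le|g|$. Once also $n\ge|g|$, these points lie in the same member of $\mathcal P^j_n$. This proves the claim.

All these inclusions commute strictly. Naturality of $c$ therefore gives a commutative square
$$\begin{array}{ccc}\operatorname*{hocolim}_J\Psi(\mathbf D^J)&\longrightarrow&\operatorname*{hocolim}_J\Psi_\infty(\mathbf C^J_\bullet)\\ \downarrow&&\downarrow\\ \Psi(\operatorname{Germ}(\mathbf C))&\xrightarrow{\ c\ }&\Psi_\infty(\mathbf C).\end{array}$$
The left map is an equivalence by (3), and the upper right corner is contractible. So $c$ is null, and (2) gives $\Psi(\mathbf C)\simeq0$. ∎

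*Proof of Proposition B.* By Lemmas 4 and 6, every family with FDC is negligible. If $\{S\}$ has FDC, then $\Psi(\mathcal B^S[\Gamma])=\Psi(\mathbf C(\{S\}))\simeq0$. This spectrum is the fibre of $\alpha_{\mathcal B^S}$. ∎

This completes the proof of Theorem 1.

## 5. Ordinary FDC suffices

*Weak FDC* [GTY] is defined like FDC, except that each step may use any finite number $m$ of colours, independent of $r$. Clearly FDC implies weak FDC.

**Lemma 7.** *Lemma 6 holds with any fixed number $m$ of colours.*

*Proof.* Repeat its proof with $J$ ranging over the nonempty subsets of $\{1,\dots,m\}$. Only (3) needs an argument. We show by induction on $m$ that, for any gauges $u^1,\dots,u^m$, the map
$$\operatorname*{hocolim}_J\Psi\mathbf D\big(\max_{j\in J}u^j\big)\to\Psi\mathbf D\big(\min_ju^j\big)$$
is an equivalence. The case $m=1$ is trivial. Put $v=\min_{j<m}u^j$, and split the punctured cube according to whether $m\in J$. Apply the induction hypothesis to the gauges $u^j$ and to the gauges $\max(u^j,u^m)$, for $j<m$. This identifies the source with the homotopy pushout of
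$$\Psi\mathbf D(v)\longleftarrow\Psi\mathbf D(\max(v,u^m))\longrightarrow\Psi\mathbf D(u^m).$$
Lemma 5 finishes the induction. ∎

It is noted in [KNR, §1] that weak FDC passes to quotients by finite groups. We include the argument in the form we need.

*Proof of Theorem 2.* Let $N$ bound the orders of the finite subgroups. Regard $\Gamma$ as the orbit $\Gamma/\{e\}\subseteq S$; inversion identifies this metric with the given one. The projections $q_F\colon\Gamma\to\Gamma/F$ satisfy
$$d(\gamma F,q_F(Z))=\min_{f\in F}d(\gamma f,Z).$$
For a family $\mathcal Y$ of subsets of $\Gamma$, put $q\mathcal Y=\{q_F(Y):Y\in\mathcal Y,\ F\text{ finite}\}$. We claim that $q\mathcal Y$ is negligible if $\mathcal Y$ has weak FDC.

If $\mathcal Y$ is bounded, so is $q\mathcal Y$, and Lemma 4 applies. Now suppose that, for every $r$, $\mathcal Y$ $r$-decomposes over $m$ families whose images under $q$ are negligible. Put $k=mN$. Given $\rho>0$, take such a decomposition with $r=2k\rho$.

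Fix $Y\in\mathcal Y$ and $F$. For $s\in q_F(Y)$ and $0\le i\le k$, let $A_i(s)$ be the set of pieces $Z$ of $Y$ with $d(s,q_F(Z))\le i\rho$. Each of the at most $N$ points over $s$ is within $k\rho$ of at most one piece of each colour. So
$$\emptyset\ne A_0(s)\subseteq\dots\subseteq A_k(s),\qquad|A_k(s)|\le k,$$
and two consecutive terms agree. Thus $q_F(Y)$ is covered by the sets
$$X_{i,A}=\{s\in q_F(Y):A_i(s)=A_{i+1}(s)=A\},\qquad 0\le i<k,\ A\neq\emptyset.$$
If $s\in X_{i,A}$, $s'\in X_{i,A'}$ and $d(s,s')\le\rho$, then $A=A_i(s)\subseteq A_{i+1}(s')=A'$, and by symmetry $A=A'$. So for fixed $i$ these sets are at pairwise distance $>\rho$.

Choose a piece $Z_A\in A$, and colour $X_{i,A}$ by the pair consisting of $i$ and the colour of $Z_A$. This is a $\rho$-decomposition of $q\mathcal Y$ with $km$ colours. Since $X_{i,A}\subseteq N_{k\rho}(q_F(Z_A))$, the sets of each colour form a family subordinate to a negligible family, and such a family is itself negligible. Lemma 7 proves the claim.

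Take $\mathcal Y=\{\Gamma\}$. Then $q\mathcal Y$ is the packing of $S$ by its orbits, and $\mathbf C(q\mathcal Y)=\mathcal B^S[\Gamma]$. So $\alpha_{\mathcal B^S}$ is an equivalence for every $\mathcal B$, and Proposition A applies. ∎

**Remark.** The proofs use only (K1) and (K2). Theorems 1 and 2 therefore hold for every functor from small additive categories to spectra with these two properties.

## References

- [BRe] A. Bartels, H. Reich, *Coefficients for the Farrell–Jones conjecture*, Adv. Math. 209 (2007), 337–362.
- [BRo] A. Bartels, D. Rosenthal, *On the K-theory of groups with finite asymptotic dimension*, J. Reine Angew. Math. 612 (2007), 35–57.
- [BEKW1] U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Coarse homology theories and finite decomposition complexity*, arXiv:1712.06932.
- [BEKW2] U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Injectivity results for coarse homology theories*, arXiv:1809.11079.
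- [Car] G. Carlsson, *On the algebraic K-theory of infinite product categories*, K-Theory 9 (1995), 305–322.
- [CP] G. Carlsson, E. K. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995), 731–758.
- [DL] J. F. Davis, W. Lück, *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998), 201–252.
- [GTY] E. Guentner, R. Tessera, G. Yu, *A notion of geometric complexity and its application to topological rigidity*, Invent. Math. 189 (2012), 315–357; and *Discrete groups with finite decomposition complexity*, Groups Geom. Dyn. 7 (2013), 377–402.
- [GWY] E. Guentner, R. Willett, G. Yu, *Dynamical complexity and controlled operator K-theory*, arXiv:1609.02093.
- [Hig] N. Higson, *Bivariant K-theory and the Novikov conjecture*, Geom. Funct. Anal. 10 (2000), 563–581.
- [Kas1] D. Kasprowski, *On the K-theory of groups with finite decomposition complexity*, arXiv:1304.4263.
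- [Kas2] D. Kasprowski, *On the K-theory of linear groups*, Ann. K-Theory 1 (2016), 441–456.
- [KNR] D. Kasprowski, A. Nicas, D. Rosenthal, *Regular finite decomposition complexity*, arXiv:1608.04516.
- [LS] W. Lück, W. Steimle, *Non-connective K- and Nil-spectra of additive categories*, arXiv:1303.1272.
- [MNN] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017), 994–1084.
- [RTY] D. A. Ramras, R. Tessera, G. Yu, *Finite decomposition complexity and the integral Novikov conjecture for higher algebraic K-theory*, J. Reine Angew. Math. 694 (2014), 129–178.
- [Ros] D. Rosenthal, *Splitting with continuous control in algebraic K-theory*, K-Theory 32 (2004), 139–166.
- [Yu] G. Yu, *Baum–Connes conjecture and coarse geometry*, K-Theory 9 (1995), 223–231.
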